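\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}
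\title{On the domains of powers of Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_m$, $\Re(m)>-1$, be the homogeneous realization of
$-\partial_x^2+(m^2-\frac14)x^{-2}$ on the half-line. We determine the domain of
$H_m^{s/2}$ for complex $m$ and all $s>0$, in $L^p$ spaces with power weights,
$1\le p\le\infty$. It is a Sobolev space enlarged by finitely many powers of $x$.
For critical parameters the last power acquires a slowly varying amplitude, which
we describe exactly. We also prove that the holomorphic families of the operators
$H_m$ and of the minimal Bessel operators cannot be continued through any
boundary point. This solves the two open problems of Derezi\'nski and Georgescu.
Finally, we find the domains of all positive powers of $-\Delta+a|x|^{-2}$ on
$L^p(\rr^d)$, $1<p<\infty$.
\end{abstract}

\section{Introduction}

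\subsection{Overview of Bessel operators and their domains}

The {\em Bessel operator} is the differential expression
\[
L_\alpha:=-\partial_x^2+\Big(\alpha-\frac14\Big)\frac1{x^2},\qquad \alpha\in\cc,
\]
on $\rr_+=]0,\infty[$. Its minimal and maximal realizations on $L^2(\rr_+)$,
denoted $L_\alpha^{\min}$ and $L_\alpha^{\max}$, differ precisely when
$|\Re\sqrt\alpha|<1$. Fix $\xi\in\Cc[0,\infty[$ equal to $1$ near $0$. For
$\Re(m)>-1$, let $H_m$ be the restriction of $L_{m^2}^{\max}$ to
$\cD(L_{m^2}^{\min})+\cc x^{\frac12+m}\xi$. These operators were introduced in
\cite{BDG}. They depend holomorphically on $m$ and have spectrum $[0,\infty[$.

Derezi\'nski and Georgescu \cite{DG} proved that for $|\Re\sqrt\alpha|<1$ the
operators $L_\alpha^{\min}$ form a holomorphic family with the constant domain
\[
\cH_0^2:=\{f\in H^2(\rr_+)\mid f(0)=f'(0)=0\}.
\]
They showed that $\cD(H_m)=\cH_0^2$ for $\Re(m)>1$, whereas for $\Re(m)=1$ the
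space $\cH_0^2$ has infinite codimension in $\cD(H_m)$. They also noted that the
associated forms undergo a similar transition on a different line, $\Re(m)=0$.

They left two problems open. Does the family $H_m$ have a holomorphic
continuation outside $\Re(m)>-1$? Do $L_\alpha^{\min}$ and $L_\alpha^{\max}$ have
one outside $|\Re\sqrt\alpha|<1$? The first question goes back to \cite{BDG}. It
is repeated in \cite{DW}, and a negative answer is Conjecture 12 of \cite{D}.

\subsection{Main results}

We describe the domains of all positive powers of $H_m$. Let us state the result
for $L^p(\rr_+)$ with $1<p<\infty$. The resolvent of $H_m$ is bounded on this
space if and only if $|\frac12-\frac1p|<1+\Re(m)$. Let $\widetilde H^{s,p}$ be the
space of elements of $H^{s,p}(\rr)$ supported in $[0,\infty[$, so that
$\widetilde H^{2,2}=\cH_0^2$. For every $s>0$ we have the following three cases,
where $k\in\nn=\{0,1,2,\dots\}$.

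\medskip\noindent
1) If $s-\frac1p<\frac12+\Re(m)$, then $\cD(H_m^{s/2})=\widetilde H^{s,p}$.

\medskip\noindent
2) If $\frac12+\Re(m)+2k<s-\frac1p<\frac12+\Re(m)+2k+2$, then
\[
\cD(H_m^{s/2})=\widetilde H^{s,p}+\sum_{j\le k}\cc x^{\frac12+m+2j}\xi .
\]
3) If $s-\frac1p=\frac12+\Re(m)+2k$, then
\[
\cD(H_m^{s/2})=\widetilde H^{s,p}+\sum_{j<k}\cc x^{\frac12+m+2j}\xi
+\big\{x^{\frac12+m+2k}u(\log x)\xi\ \big|\ u',u'',\ldots\in L^p(\rr)\big\}.
\]
The closure of the restriction of $H_m^{s/2}$ to $\Cc(\rr_+)$ has domain
$\widetilde H^{s,p}$ exactly in cases 1) and 2). The theorems of \cite{DG} quoted
above correspond to $p=s=2$. The two transition lines found there are the cases
$s=2$ and $s=1$ of the relation $\Re(m)=s-1$.

The general statement is Theorem \ref{main}. It allows power weights and the
endpoints $p=1,\infty$. Its proof rests on the identity
\[
H_m=\frac{1+m+E}{1+m-E}\;H_{m+2}\;\frac{1+m-E}{1+m+E},\qquad
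E:=x\partial_x+\tfrac12 .
\]
The outer factors are Hardy-type operators, so no singular integrals are needed.

Our second result is Theorem \ref{boundary}. It answers both open problems in the
negative, for all powers at once. In fact, these families have no limit in the
gap topology along any sequence tending to a boundary point.

\subsection{Inverse square potentials in higher dimensions}

The weighted theorem applies to each partial wave of $\cL_a=-\Delta+a|x|^{-2}$ on
$\rr^d$. In Theorem \ref{rd} we sum the partial waves and obtain
$\cD(\cL_a^{s/2})$ in $L^p(\rr^d)$ for $1<p<\infty$, complex $a$ and all $s>0$.
For example, take the Friedrichs extension with $0\ne a\ge-\frac{(d-2)^2}4$, and
set $\sigma=\frac{d-2}2-\big(\frac{(d-2)^2}4+a\big)^{1/2}$. If
$\frac\sigma d<\frac1p<1-\frac\sigma d$, then
\begin{equation}\label{range}
\cD(\cL_a^{s/2})=H^{s,p}(\rr^d)\quad\Longleftrightarrow\quad
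s<\frac dp-\max(\sigma,0).
\end{equation}
We do not treat $p=1,\infty$ in dimension $d\ge2$, nor non-homogeneous boundary
conditions.

\subsection{Comparison with literature}

For real $\alpha\in[0,1[$ the domain of $L_\alpha^{\min}$ was found in \cite{AA},
see also \cite{AB}. Finite intervals are treated in \cite{GPS}. An $L^p$ theory
for $s=2$ and real coefficients is developed in \cite{MOSS}.

Fractional powers have mostly been compared with those of the free operator, for
real couplings. On half-spaces this was done for $s\le2$ in \cite{FM} and, in
$L^p$, in \cite{BM}. These papers also cover fractional Laplacians. See
\cite{FGHL} for self-adjoint Bessel operators. On $\rr^d$ the equivalence of
Sobolev norms was proved in \cite{KMVZZ} for $s<2$, and by Miao, Su and Zheng
\cite{MSZ} in the whole range \eqref{range}. Thus the sufficiency in
\eqref{range} is known. Our contribution is the exact domain at and beyond every
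threshold, together with complex couplings and, on the half-line, weights and
endpoint exponents.

Several ingredients are borrowed. The diagonalization of $H_m$ by a quotient of
Gamma functions of the dilation generator comes from \cite{BDG,DR}. The resulting
similarities are the transplantation operators for Hankel transforms, see
\cite{ST}. Reading off singular terms from poles of a Mellin transform is the
method of Kondrat'ev \cite{Ko}. In that framework, Roidos \cite{Ro} obtained left
and right embeddings for domains of powers of cone operators. Partial waves were
summed by multiplier theorems in \cite{MSZ} and, for a relativistic operator, in
\cite{XYZ}. Like the latter paper, we use a theorem of Wr\'obel \cite{Wr}.

\section{Weighted spaces and Mellin multipliers}

We fix $1\le p\le\infty$, $\gamma\in\rr$ and $s>0$, and put $I:=[\gamma,\gamma+s]$.
For $p=\infty$, the symbol $L^p(\rr)$ always means the space of continuous
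functions vanishing at $\pm\infty$. Let
$H^{r,p}(\rr):=(1-\partial_t^2)^{-r/2}L^p(\rr)$ for $r\ge0$, and
\[
(U_\beta f)(t):=\e^{(\frac12-\beta)t}f(\e^t),\qquad
K^r_\beta:=U_\beta^{-1}H^{r,p}(\rr),\qquad L^p_\beta:=K^0_\beta .
\]
For $p<\infty$ we have $L^p(\rr_+,x^b\d x)=L^p_\gamma$ with
$\gamma=\frac12-\frac{1+b}p$. The role of $\cH_0^2$ will be played by
\[
X^s:=L^p_\gamma\cap K^s_{\gamma+s}.
\]
We write $Y$ for the space of smooth $f$ such that
$E^jf\in L^p_\gamma\cap L^p_{\gamma+s}$ for all $j\in\nn$. Since
$U_\beta EU_\beta^{-1}=\partial_t+\beta$, we have $Y\subset X^s$.

For a compact interval $J$, let $\cS_J$ be the Fr\'echet space of $f$ such that
$U_\beta f$ is a Schwartz function for all $\beta\in J$. Set
$\cS:=\bigcap_J\cS_J$. Clearly $\Cc:=\Cc(\rr_+)$ is dense in $\cS_J$. For
$f\in\cS_J$ we use the Mellin transform
\[
\hat f(z):=\int_0^\infty x^{-z-\frac12}f(x)\,\d x,\qquad
f(x)=\frac1{2\pi\i}\int_{\Re z=\beta}x^{z-\frac12}\hat f(z)\,\d z,\quad\beta\in J.
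\]
It satisfies $\widehat{Ef}(z)=z\hat f(z)$ and $\widehat{x^{-s}f}(z)=\hat f(z+s)$.

A {\em symbol on $J$} is a function $F$ which is holomorphic and polynomially
bounded in a vertical strip over an open neighborhood of $J$. It defines a
continuous operator on $\cS_J$ by $\widehat{F(E)f}=F\hat f$. By Cauchy's theorem,
$U_\beta F(E)U_\beta^{-1}$ is the Fourier multiplier $F(\beta+\i\omega)$ for each
$\beta\in J$. We call $F$ {\em regular on $J$} if in addition
$F(z)=c+O(|z|^{-1})$ in the strip, for some $c\in\cc$.

\begin{lemma}\label{mult}
\begin{enumerate}
\item $\Cc$ is dense in $X^s$.
\item If $F$ is regular on $J$, then $F(E)$ is bounded on $K^r_\beta$ for
$\beta\in J$, $r\ge0$. If $J=I$, then it is bounded on $X^s$.
\item Let $F$ be a symbol on $\{\beta\}$ with $F(z)=(-z^2)^{s/2}(1+O(|z|^{-1}))$.
Then $\|F(E)f\|_{L^p_\beta}\le C\|f\|_{K^s_\beta}$ on $\cS_{\{\beta\}}$. If $F$
has no zero on $\Re z=\beta$, the two norms are equivalent.
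\end{enumerate}
\end{lemma}

\begin{proof}
1. Mollification in $t=\log x$ approximates elements of $X^s$ by elements of $Y$.
These in turn are approximated by cutting off in $t$.

2. By Cauchy's inequalities, $\omega\mapsto F(\beta+\i\omega)-c$ and its
derivative are square integrable. Hence it is the Fourier transform of an
integrable function, and Young's inequality applies. The extensions to
$L^p_\gamma$ and $L^p_{\gamma+s}$ agree on the intersection, where $\Cc$ is dense.

3. Apply 2 to $F(z)(1-(z-\beta)^2)^{-s/2}$ and to its reciprocal.
\end{proof}

We will often use the following consequence of Stirling's formula. It is uniform
for bounded $b,b'$:
\begin{equation}\label{stirling}
\frac{\Gamma(\zeta+b)}{\Gamma(\zeta+b')}=\zeta^{b-b'}\big(1+O(|\zeta|^{-1})\big),
\qquad |\zeta|\to\infty,\quad|\arg\zeta|\le\tfrac{3\pi}4 .
\end{equation}
The next fact is classical.

\begin{proposition}\label{sobolev}
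If $1<p<\infty$ and $\gamma=\frac12-\frac1p$, then $X^s=\widetilde H^{s,p}$.
\end{proposition}

\begin{proof}
Translation, mollification and truncation show that $\Cc$ is dense in
$\widetilde H^{s,p}$. So it suffices to compare the norms for $f\in\Cc$. Let
$\partial_+^s$ be the Riemann--Liouville derivative, that is, the Fourier
multiplier $(\i\eta+0)^s$ on $\rr$. By Mikhlin's theorem,
$\|f\|_{H^{s,p}}\simeq\|f\|_p+\|\partial_+^sf\|_p$.

The function $\partial_+^sf$ vanishes for $x<0$. By Euler's Beta integral, for
$x>0$ it equals $x^{-s}\Psi(E)f$, where
$\Psi(z)=\Gamma(z+\frac12)/\Gamma(z+\frac12-s)$ is taken on $\Re z=\gamma+s$. As
$\gamma>-\frac12$, there are no zeros or poles on this line. Now \eqref{stirling}
and Mikhlin's theorem give $\|\partial_+^sf\|_p\simeq\|f\|_{K^s_{\gamma+s}}$.
\end{proof}

\section{Powers of Bessel operators}

We say that $m$ is {\em admissible} if
\begin{equation}\label{adm}
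|\gamma|<1+\Re(m).
\end{equation}
This is assumed from now on. Put $\lambda_k:=1+m+2k$ for $k\in\nn$, and
\[
\Xi_m(z):=2^{-z}\frac{\Gamma\big(\frac{1+m-z}2\big)}{\Gamma\big(\frac{1+m+z}2\big)},
\qquad \Phi_{m,s}(z):=\frac{\Xi_m(z-s)}{\Xi_m(z)}.
\]
The function $\Xi_m$ has simple poles at $\lambda_k$, simple zeros at
$-\lambda_k$, and no others. In vertical strips, as $|z|\to\infty$, Stirling's
formula gives
\begin{equation}\label{asym}
|\Xi_m(z)|\simeq|z|^{-\Re z},\qquad \Phi_{m,s}(z)=(-z^2)^{s/2}\big(1+O(|z|^{-1})\big),
\end{equation}
locally uniformly in $m$. The functional equation of $\Gamma$ gives
\begin{equation}\label{func}
\Phi_{m,2}(z)=m^2-(z-1)^2,\qquad \Xi_m(z)=\frac{\lambda_0+z}{\lambda_0-z}\,\Xi_{m+2}(z).
\end{equation}
The operator $\Xi_m(E)$ is always computed on lines $\Re z<1+\Re(m)$. It is an
automorphism of $\cS_{\{\gamma\}}$. Therefore $\cC_m:=\Xi_m(E)\cS$ is dense in
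$L^p_\gamma$.

By \cite{BDG}, for $\tau>0$ the operator $R_m(\tau):=(H_m+\tau)^{-1}$ on
$L^2(\rr_+)$ has the kernel
\[
\sqrt{xy}\,I_m(\sqrt\tau x_<)K_m(\sqrt\tau x_>),\qquad
x_<=\min(x,y),\quad x_>=\max(x,y),
\]
where $I_m$ and $K_m$ are the modified Bessel functions.

\begin{lemma}\label{resolvent}
For $u\in\cS$ we have
\begin{equation}\label{diag}
R_m(\tau)\Xi_m(E)u=\Xi_m(E)(x^{-2}+\tau)^{-1}u .
\end{equation}
The operators $\tau R_m(\tau)$, $\tau>0$, are uniformly bounded on $L^p_\gamma$.
\end{lemma}

\begin{proof}
Write $\mu=\Re(m)$. Let $v=(x^{-2}+\tau)^{-1}u\in\cS$ and $f=\Xi_m(E)v$. Moving
the line of integration to the left shows that $f$ and its derivatives decay
rapidly at $\infty$. Move it instead to $\Re z=\beta$, where
$\max(2,1+\mu)<\beta<3+\mu$. This gives $f=cx^{\frac12+m}\xi+f_0$ with
$E^jf_0=O(x^{\beta-\frac12})$ at $0$. Thus
$f_0\in\cH_0^2\subset\cD(L_{m^2}^{\min})$ and $f\in\cD(H_m)$. Since
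$L_{m^2}=x^{-2}(m^2-(E-1)^2)$, the first identity in \eqref{func} yields
$L_{m^2}f=\Xi_m(E)x^{-2}v$. This proves \eqref{diag}.

By scaling, it is enough to bound $R_m(1)$. As $\mu>-1$, the standard asymptotics
imply
\[
|\sqrt xI_m(x)|\le C\min(1,x)^{\frac12+\mu}\e^x,\qquad
|\sqrt xK_m(x)|\le C\min(1,x)^{-\frac32-\mu}\e^{-x}.
\]
Considering separately $x_>\le1$, $\ 1<x_>\le2x_<$, and the remaining case, we get
\[
|R_m(1)(x,y)|\le\frac C{\sqrt{xy}}\Big(\frac{x_<}{x_>}\Big)^{1+\mu}
+C\e^{-|x-y|}\mathbf 1_{\{x_>\le2x_<\}}.
\]
After conjugation by $U_\gamma$, the first term is the convolution with
$C\e^{-\gamma t-(1+\mu)|t|}$. This function is integrable by \eqref{adm}. The
second term is bounded by Young's inequality in $x$, because power weights at $x$
and $y$ are comparable on its support. For $p=\infty$, note also that $R_m(1)$
preserves $\cC_m$, hence its closure $L^p_\gamma$.
\end{proof}

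For $1<p<\infty$ condition \eqref{adm} is also necessary. Indeed, for suitable
$f\in\Cc$ we have $R_m(1)f\sim x^{\frac12+m}$ at $0$. This forces
$\gamma<1+\Re(m)$, and duality gives the same bound for $-\gamma$.

By \eqref{diag} and density, $R_m(\tau)$ satisfies the resolvent identity on
$L^p_\gamma$, and $\tau R_m(\tau)\to1$ strongly as $\tau\to\infty$. So it is the
resolvent of a densely defined sectorial operator on $L^p_\gamma$, which we again
call $H_m$.

We recall some facts about powers of such an operator $H$, see \cite[Ch.~3]{Ha}.
The positive powers of $H$ are closed, and $(H+1)^{-s/2}$ is an isomorphism of the
whole space onto $\cD(H^{s/2})$ with the graph norm. Exponents add, and for
$0<\theta<1$, $f\in\cD(H)$,
\begin{align*}
H^\theta f&=\frac{\sin\pi\theta}\pi\int_0^\infty\tau^{\theta-1}(H+\tau)^{-1}Hf\,\d\tau,\\
(H+1)^{-\theta}&=\frac{\sin\pi\theta}\pi\int_0^\infty\tau^{-\theta}(H+1+\tau)^{-1}\d\tau .
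\end{align*}
We abbreviate $T_m:=H_m^{s/2}$.

\begin{proposition}\label{power}
The space $\cC_m$ is a core for $T_m$, and
\begin{equation}\label{diag2}
T_m\Xi_m(E)u=\Xi_m(E)x^{-s}u,\qquad u\in\cS.
\end{equation}
Moreover, $\cS_I\subset\cD(T_m)$. With $\Phi_{m,s}$ taken on $\Re z=\gamma+s$, we have
\begin{equation}\label{symbol}
T_mf=x^{-s}\Phi_{m,s}(E)f,\qquad f\in\cS_I.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{diag} into the two integral formulas. The resulting integrals, with
$x^{-2}$ in place of $H$, converge in $\cS$. This gives \eqref{diag2} and
\[
(H_m+1)^{-s/2}\Xi_m(E)u=\Xi_m(E)(1+x^{-2})^{-s/2}u.
\]
Hence $(H_m+1)^{-s/2}$ maps the dense space $\cC_m$ onto itself, so $\cC_m$ is a core.

Let $f\in\cS_I$. Since $1/\Xi_m$ is a symbol on $I$, we have
$u:=(1/\Xi_m)(E)f\in\cS_I$. Choose $u_n\in\Cc$ converging to $u$ in $\cS_I$. Then
$\Xi_m(E)u_n\to f$ and $\Xi_m(E)x^{-s}u_n\to\Xi_m(E)x^{-s}u$ in
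$\cS_{\{\gamma\}}$. As $T_m$ is closed, $f\in\cD(T_m)$ and
$\widehat{T_mf}(z)=\Xi_m(z)\hat f(z+s)/\Xi_m(z+s)$. This is \eqref{symbol}.
\end{proof}

\section{Domain of the minimal power for non-critical $m$}

Let $T_m^{\min}$ be the closure of the restriction of $T_m$ to $\Cc$. Set
\[
\Lambda_m:=\{\lambda_k\mid\Re\lambda_k\le\gamma+s\},\qquad N:=\#\Lambda_m.
\]
We call $m$ {\em critical} if $\Re\lambda_k=\gamma+s$ for some $k$. In that case
$k=N-1$.

\begin{theorem}\label{minimal}
The space $X^s$ is continuously embedded in $\cD(T_m^{\min})$. If $m$ is not
critical, then $\cD(T_m^{\min})=X^s$. If $\Lambda_m=\emptyset$, then $\cD(T_m)=X^s$.
\end{theorem}

\begin{proof}
By \eqref{symbol}, the graph norm of $f\in\cS_I$ is
$\|f\|_{L^p_\gamma}+\|\Phi_{m,s}(E)f\|_{L^p_{\gamma+s}}$. The poles of
$\Phi_{m,s}$ are among the points $s+\lambda_k$ and $-\lambda_k$. Its zeros are
among $s-\lambda_k$ and $\lambda_k$. By \eqref{adm}, only the points $\lambda_k$
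can lie on $\Re z=\gamma+s$. So the first two claims follow from \eqref{asym} and
Lemma \ref{mult}.

If $\Lambda_m=\emptyset$, then $\Xi_m$ is a symbol on $I$. Hence the core $\cC_m$
is contained in $\cS_I\subset X^s=\cD(T_m^{\min})$.
\end{proof}

\section{Domain of the powers for all $m$}

For $\gamma<\Re\lambda\le\gamma+s$ we define the space of singular terms
\[
\cA_\lambda:=\begin{cases}
\cc x^{\lambda-\frac12}\xi,&\Re\lambda<\gamma+s,\\[1mm]
\big\{x^{\lambda-\frac12}u(\log x)\xi\ \big|\ u^{(j)}\in L^p(\rr)\text{ for all }j\ge1\big\},
&\Re\lambda=\gamma+s,
\end{cases}
\]
where $u\in C^\infty(\rr)$. Here is our first main result. Together with
Proposition \ref{sobolev} it gives the statements 1)--3) of the introduction.

\begin{theorem}\label{main}
Let $1\le p\le\infty$, $s>0$ and $|\gamma|<1+\Re(m)$. Then on $L^p_\gamma$
\[
\cD(H_m^{s/2})=X^s+\sum_{\lambda\in\Lambda_m}\cA_\lambda .
\]
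If $m$ is not critical, then $X^s$ has codimension $N$ in this space.
\end{theorem}

We first study a single Hardy operator. For $\Re\lambda>\gamma$ the symbol
$(\lambda-z)^{-1}$ is regular on $\{\gamma\}$, and on $L^p_\gamma$
\[
(\lambda-E)^{-1}h(x)=x^{\lambda-\frac12}\int_x^\infty y^{-\lambda-\frac12}h(y)\,\d y.
\]

\begin{lemma}\label{hardy}
If $\gamma<\Re\lambda\le\gamma+s$, then $X^s+(\lambda-E)^{-1}X^s=X^s+\cA_\lambda$.
\end{lemma}

\begin{proof}
Let $f=x^{\lambda-\frac12}u(\log x)\xi\in\cA_\lambda$, with $u$ constant if
$\Re\lambda<\gamma+s$. Then $u(t)=O(1+|t|)$, so $f\in L^p_\gamma$. Moreover,
\[
h:=(\lambda-E)f=-x^{\lambda-\frac12}\big(u'(\log x)\xi+u(\log x)x\xi'\big)\in Y.
\]
Since $x^{\lambda-\frac12}\notin L^p_\gamma$, it follows that
$f=(\lambda-E)^{-1}h$. This proves one inclusion.

Now let $h\in X^s$ and $\rho(z)=\e^{(z-\lambda)^2}$. The symbols
$(1-\rho(z))/(\lambda-z)$ and $z^j\rho(z)$ are regular on $I$. Hence
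$h_1:=\rho(E)h\in Y$, and modulo $X^s$ we may replace $(\lambda-E)^{-1}h$ by
$f:=(\lambda-E)^{-1}h_1$. All $E^jf$ belong to $L^p_\gamma$, so $(1-\xi)f\in Y$.
Write $f=x^{\lambda-\frac12}u(\log x)$. Then
\[
u'(t)=-\e^{\kappa t}g(t),\qquad \kappa:=\gamma+s-\lambda,\quad g:=U_{\gamma+s}h_1,
\]
and $g$ lies in $L^p(\rr)$ with all its derivatives. If $\Re\kappa=0$, this shows
that $\xi f\in\cA_\lambda$. If $\Re\kappa>0$, then
\[
u(t)=u(-\infty)-\e^{\kappa t}\int_0^\infty\e^{-\kappa t'}g(t-t')\,\d t'.
\]
The integral lies in $L^p(\rr)$ with all its derivatives. Therefore
$\xi f-u(-\infty)x^{\lambda-\frac12}\xi\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{func},
\[
w(z):=\frac{\Xi_m(z)}{\Xi_{m+2N}(z)}=\prod_{\lambda\in\Lambda_m}\frac{\lambda+z}{\lambda-z}.
\]
By \eqref{adm}, $w$ is regular on $\{\gamma\}$ and $1/w$ is regular on $I$. Thus
$W:=w(E)$ is an automorphism of $L^p_\gamma$. It maps $\Xi_{m+2N}(E)u$ to
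$\Xi_m(E)u$, so Proposition \ref{power} gives $T_m=WT_{m+2N}W^{-1}$. Since
$\Lambda_{m+2N}=\emptyset$, Theorem \ref{minimal} shows that
\begin{equation}\label{iso}
W:X^s\to\cD(T_m)\quad\text{is an isomorphism of Banach spaces.}
\end{equation}
The poles of $w$ are simple. Hence its partial fraction expansion gives
\[
WX^s\subset X^s+\sum_{\lambda\in\Lambda_m}(\lambda-E)^{-1}X^s.
\]
The opposite inclusion holds because $1/w(z)$ and $1/((\lambda-z)w(z))$ are
regular on $I$ for $\lambda\in\Lambda_m$. It remains to apply Lemma \ref{hardy}.

The points of $\Lambda_m$ have distinct real parts. So the functions
$x^{\lambda-\frac12}\xi$ are linearly independent modulo $L^p_{\gamma+s}$, which
gives the codimension.
\end{proof}

We can now compare any two of these domains.

\begin{corollary}\label{compare}
Let $m$ and $m'$ be admissible.
\begin{enumerate}
\item $\cD(T_m)\subset\cD(T_{m'})$ if and only if $\Lambda_m=\emptyset$ or
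$m-m'\in2\nn$. In particular, for $m\neq m'$ the domains coincide if and only if
$\Lambda_m=\Lambda_{m'}=\emptyset$.
\item $\cD(T_m)\cap L^p_{\gamma+s}=X^s$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The stated condition means $\Lambda_m\subset\Lambda_{m'}$, so it is
sufficient. Conversely, let $\lambda\in\Lambda_m$ and suppose that
$f:=x^{\lambda-\frac12}\xi\in\cD(T_{m'})$. We have $f=(\lambda-E)^{-1}h$ with
$h\in\Cc$. Let $v$ be the function $1/w$ associated with $m'$. By \eqref{iso},
\[
X^s\ni v(E)f=v(\lambda)f+G(E)h,\qquad G(z):=\frac{v(z)-v(\lambda)}{\lambda-z}.
\]
Here $G$ is regular on $I$, whereas $f\notin X^s$. Hence $v(\lambda)=0$, that is,
$\lambda\in\Lambda_{m'}$.

2. Write $1/w=(-1)^N(1-q)$, where $q(z)=O(|z|^{-1})$ is regular on $I$. Let
$f\in\cD(T_m)\cap L^p_{\gamma+s}$. Then $h:=f-q(E)f\in X^s$ by \eqref{iso}, and
\[
f=\sum_{j<n}q(E)^jh+q(E)^nf.
\]
For $n\ge s+1$ the symbol $q(z)^n(1-(z-\gamma-s)^2)^{s/2}$ is regular on
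$\{\gamma+s\}$. So the last term belongs to $K^s_{\gamma+s}$, and $f\in X^s$.
\end{proof}

\section{Domain of the minimal power for critical $m$}

\begin{theorem}\label{critical}
Let $m$ be critical and $\lambda=\lambda_{N-1}$. Then $X^s$ has infinite
codimension in $\cD(T_m^{\min})$. If $p>1$, then
$\cD(T_m^{\min})=X^s+\cA_\lambda$, and this space has codimension $N-1$ in $\cD(T_m)$.
\end{theorem}

\begin{proof}
Let $f=x^{\lambda-\frac12}u(\log x)\xi\in\cA_\lambda$, and assume that
\begin{equation}\label{slow}
\|u(t)/t\|_{L^p[-2n,-n]}\to0,\qquad n\to\infty .
\end{equation}
Take a smooth $\chi$ equal to $0$ on $]-\infty,-2]$ and to $1$ on $[-1,\infty[$.
Then $f_n:=\chi(\frac{\log x}n)f\in\Cc$. For large $n$,
\[
U_{\gamma+s}(\lambda-E)(f-f_n)=-\e^{\i t\Im\lambda}\,\partial_t\big((1-\chi(t/n))u(t)\big).
\]
By Leibniz's rule and \eqref{slow}, this tends to $0$ in $L^p(\rr)$ with all its
derivatives. It is supported in $t\le0$. Thus $(\lambda-E)(f-f_n)\to0$ in $X^s$.
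Since $W^{-1}(\lambda-E)^{-1}$ is bounded on $X^s$, \eqref{iso} shows that
$f_n\to f$ in the graph norm. Hence $f\in\cD(T_m^{\min})$.

This applies when $u(t)=|t|^\theta$ near $-\infty$, with
$-\frac1p\le\theta<1-\frac1p$. The corresponding functions $f$ are linearly
independent modulo $L^p_{\gamma+s}$, which proves the first claim.

If $p>1$, then \eqref{slow} holds for all elements of $\cA_\lambda$. This follows
from Hardy's inequality if $p<\infty$, and from $u'(-\infty)=0$ if $p=\infty$. So
$X^s+\cA_\lambda\subset\cD(T_m^{\min})$.

For $j<N-1$ put $\varphi_j(f):=\widehat{W^{-1}f}(\lambda_j)$. These functionals
are continuous on $\cD(T_m)$, by \eqref{iso} and H\"older's inequality. They
vanish on $\Cc$, hence on $\cD(T_m^{\min})$. For $k<N-1$ we have
$x^{\lambda_k-\frac12}\xi=(\lambda_k-E)^{-1}h$, where
$h=-x^{\lambda_k+\frac12}\xi'$ and $\hat h(\lambda_k)=1$. So
$\varphi_j(x^{\lambda_k-\frac12}\xi)$ is the value of
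$\hat h(z)/((\lambda_k-z)w(z))$ at $z=\lambda_j$. It is nonzero exactly when
$j=k$. The remaining claims now follow from Theorem \ref{main}.
\end{proof}

\section{Natural boundaries of the holomorphic families}

In this section the space is $L^2(\rr_+)$, so $p=2$ and $\gamma=0$. The critical
lines are $\Re(m)=s-1-2k>-1$. Holomorphic families and the gap $\hat\delta$ are
defined in the appendix.

\begin{theorem}\label{boundary}
Let $s>0$.
\begin{enumerate}
\item The family $T_m$ is holomorphic on $\Re(m)>-1$. The family $T_m^{\min}$ is
holomorphic there outside the critical lines.
\item If $\Re(m_0)=-1$ and $\Re(m')>-1$, then $\hat\delta(T_m,T_{m'})\to1$ as
$m\to m_0$. Hence $T_{m_n}$ has no limit in the gap topology for any sequence
$m_n\to m_0$.
\item If $m_0$ is critical, $m_n\to m_0$ and $\Re(m_n)<\Re(m_0)$, then
$T_{m_n}^{\min}$ has no limit in the gap topology.
\item $T_m$ has no holomorphic continuation through any point of $\Re(m)=-1$.
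$T_m^{\min}$ has none from the left through any point of a critical line.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{asym}, $\Xi_m(E)$ is bounded and invertible on $L^2$, and holomorphic
in $m$. Proposition \ref{power} gives $T_m=\Xi_m(E)x^{-s}\Xi_m(E)^{-1}$. So in the
definition of holomorphy we can take the injective operator
$A(m)=\Xi_m(E)(1+x^{-s})^{-1}$. In particular, $T_m$ is continuous in the gap
topology.

By \eqref{symbol} and \eqref{asym}, $T_m|_{X^s}$ is a holomorphic function with
values in $B(X^s,L^2)$. Outside the critical lines it equals $T_m^{\min}$.

2. Write $\lambda=1+m$. Fix $h\in\Cc$ with $\hat h(1+m_0)\neq0$, and set
\[
e_m:=(\lambda+s-E)(\lambda-E)^{-1}h=h+s(\lambda-E)^{-1}h .
\]
For $m$ near $m_0$ we have $|e_m|\le Cx^{-\frac12}\mathbf 1_{[0,C]}$, and
$e_m=s\hat h(\lambda)x^{\lambda-\frac12}$ on a fixed neighborhood of $0$. Hence
$\|e_m\|\to\infty$ as $m\to m_0$, while $\|x^\beta e_m\|$ stays bounded for every
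$\beta>0$.

By \eqref{func}, the Mellin transform of $\Xi_m(E)^{-1}e_m$ is
\[
\frac{(\lambda+s-z)\hat h(z)}{(\lambda+z)\Xi_{m+2}(z)}.
\]
So $\Xi_m(E)^{-1}e_m\in\cS_{[0,s]}$. It follows that $e_m\in\cD(T_m)$ and
\[
\widehat{T_me_m}(z)=\frac{\lambda+z}{\lambda+z+s}\,\Phi_{m+2,s}(z+s)\hat h(z+s),
\qquad\Re z=0 .
\]
The first factor has modulus at most $1$. Therefore $\|T_me_m\|$ stays bounded too.

Fix $0<\beta<\min(s,1+\Re(m'))$. By Theorem \ref{main} and the closed graph
theorem, $x^{-\beta}$ is bounded from $\cD(T_{m'})$ to $L^2$. Thus for
$f\in\cD(T_{m'})$ of graph norm $1$,
\[
|(e_m|f)+(T_me_m|T_{m'}f)|\le\|x^\beta e_m\|\,\|x^{-\beta}f\|+\|T_me_m\|\le C.
\]
So the orthogonal projection of $(e_m,T_me_m)$ onto the graph of $T_{m'}$ is
bounded, whereas the norm of this vector tends to infinity. This proves
$\hat\delta(T_m,T_{m'})\to1$. Taking $m'=m_k$, we see that $T_{m_n}$ is not a
Cauchy sequence.

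3. Let $\Pi_m$ and $\Pi_m^{\min}$ be the orthogonal projections onto the graphs of
$T_m$ and $T_m^{\min}$. Let $N=\#\Lambda_{m_0}$. For large $n$, the parameter
$m_n$ is not critical and $\#\Lambda_{m_n}=N$. By Theorems \ref{minimal} and
\ref{main}, $\Pi_{m_n}-\Pi_{m_n}^{\min}$ is then a projection of rank $N$.

Suppose that $\Pi_{m_n}^{\min}\to\Pi$ in norm. As $\Pi_{m_n}\to\Pi_{m_0}$, the
difference $\Pi_{m_0}-\Pi$ is a projection of rank $N$. On the other hand,
$T_{m_n}f\to T_{m_0}f$ for $f\in\Cc$, whence $\Pi\ge\Pi_{m_0}^{\min}$. By Theorem
\ref{critical}, the rank of $\Pi_{m_0}-\Pi$ is at most $N-1$. This is a
contradiction.

4. By Proposition \ref{generic}, a holomorphic continuation to a disk centered on
the line would be continuous in the gap topology at some point of that line. This
is excluded by 2 and 3.
\end{proof}

The case $s=2$ settles the problems of \cite{DG}.

\begin{corollary}
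The line $\Re(m)=-1$ is a natural boundary of the family $H_m$. The parabola
$|\Re\sqrt\alpha|=1$ is a natural boundary of the families $L_\alpha^{\min}$ and
$L_\alpha^{\max}$ defined on $|\Re\sqrt\alpha|<1$.
\end{corollary}

\begin{proof}
For $s=2$ we have $T_m=H_m$ and $T_m^{\min}=L_{m^2}^{\min}$. The critical line is
$\Re(m)=1$, and $m\mapsto m^2$ maps it onto the parabola, locally
biholomorphically. Finally, $L_\alpha^{\max}=(L_{\bar\alpha}^{\min})^*$, and taking
adjoints preserves the gap. So Theorem \ref{boundary}(3) and Proposition
\ref{generic} apply to $L_\alpha^{\max}$ as well.
\end{proof}

\section{Inverse square potentials on $\rr^d$}

Let $d\ge2$, $1<p<\infty$ and $\gamma=\frac d2-\frac dp$. Write $S$ for the unit
sphere, $\cY_\ell$ for the spherical harmonics of degree $\ell$, and $P_\ell$ for
the projection onto $\cY_\ell$. We identify a function $f$ on $\rr^d$ with
$x^{\frac{d-1}2}f(x\theta)$, where $x>0$ and $\theta\in S$. Define $K^r_\beta$ and
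$X^s$ as before, now with
\[
H^{r,p}(\rr\times S):=(1-\partial_t^2-\Delta_S)^{-r/2}L^p(\rr\times S)
\]
in place of $H^{r,p}(\rr)$. Then $L^p(\rr^d)=L^p_\gamma$. On each partial wave
these spaces reduce to the one-dimensional ones. Finite sums of elements of
$\Cc\otimes\cY_\ell$ are dense in $L^p_\gamma$ and in $X^s$.

It is well known that on the $\ell$th partial wave $(-\Delta+\tau)^{-1}$ acts as
$R_{\nu_\ell}(\tau)$, where $\nu_\ell:=\ell+\frac d2-1$. Given $a\in\cc$, choose
$m_\ell$ such that
\begin{equation}\label{ml}
m_\ell^2=\nu_\ell^2+a,\qquad |\gamma|<1+\Re(m_\ell),\qquad\ell\in\nn .
\end{equation}
For large $\ell$ this forces $m_\ell=m(\nu_\ell)$, where
$m(\nu):=\nu\sqrt{1+a/\nu^2}$ with the principal branch. If all $m_\ell\ge0$, the
operator below is the $L^p$ realization of the Friedrichs extension.

\begin{theorem}\label{rd}
Assume \eqref{ml}. There is a unique sectorial operator $\cL_a$ on $L^p(\rr^d)$
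such that $(\cL_a+\tau)^{-1}$ acts as $R_{m_\ell}(\tau)$ on the $\ell$th partial
wave. For every $s>0$,
\begin{align}
\cD(\cL_a^{s/2})&=X^s+\sum_{\ell}\sum_{\lambda\in\Lambda_{m_\ell}}\cA_\lambda\otimes\cY_\ell,
\label{rd1}\\
X^s&=\{f\in H^{s,p}(\rr^d)\mid|x|^{-s}f\in L^p(\rr^d)\},\label{rd2}
\end{align}
and the sum is finite. If $a\ne0$, then $\cD(\cL_a^{s/2})=H^{s,p}(\rr^d)$ if and only if
\[
s<\frac dp+\min\Big(0,\ \min_\ell\Re(m_\ell)-\frac{d-2}2\Big).
\]
\end{theorem}

In the original variables, the singular terms are
$|x|^{1-\frac d2+m_\ell+2k}\xi(|x|)$ times a spherical harmonic of degree $\ell$.
They occur when the real part of the exponent is at most $s-\frac dp$, and they
carry an amplitude $u(\log|x|)$ in the case of equality.

To handle large $\ell$ we need a multiplier estimate. For $0<\epsilon<1$ and
$\nu_*\geq1$ set
\[
\Omega:=\{(\omega,\nu)\in\cc^2\mid|\Im\omega|<\epsilon(1+|\Re\omega|),\
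|\Im\nu|<\epsilon\Re\nu,\ \Re\nu>\nu_*\}.
\]

\begin{lemma}\label{joint}
If $F$ is bounded and holomorphic on $\Omega$ and $\nu_{\ell_0}>2\nu_*+1$, then
$\sum_{\ell\ge\ell_0}F(-\i\partial_t,\nu_\ell)P_\ell$ is bounded on $L^p(\rr\times S)$.
\end{lemma}

\begin{proof}
We use the following case of the joint multiplier theorem of \cite{Wr}. If $G$ is
smooth on $]0,\infty[^2$ and all $\eta_1^j\eta_2^k\partial_1^j\partial_2^kG(\eta)$
are bounded, then $G(-\partial_t^2,1-\Delta_S)$ is bounded on $L^p(\rr\times S)$.
(The two operators commute, are injective, generate symmetric contraction
semigroups and have polynomially bounded imaginary powers.)

By Cauchy's inequalities, all $\omega^j\nu^k\partial_\omega^j\partial_\nu^kF$ are
bounded for real $\omega$ and $\nu\ge2\nu_*$. Multiply $F$ by a smooth function of
$\nu$ equal to $0$ below $\nu_{\ell_0}-1$ and to $1$ above $\nu_{\ell_0}$. Separate
the two signs of $\omega$ using the Hilbert transform in $t$. The quoted theorem
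now applies in the variables $\eta_1=\omega^2$, $\eta_2=1+\nu^2-\nu_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rd}]
Let $z=\beta+\i\omega$ with $\beta\in I$, and $\zeta_\pm:=1+\nu\pm z$. On $\Omega$,
\[
\zeta_\pm=\Re\nu\pm\i\Re\omega+O\big(1+\epsilon\Re\nu+\epsilon|\Re\omega|\big).
\]
Take $\epsilon$ small and $\nu_*$ large. Then $|\arg\zeta_\pm|\le\frac{3\pi}4$ and
$|\zeta_\pm|\simeq|\nu|+|\omega|$, and $b:=m(\nu)-\nu$ is bounded. By \eqref{stirling},
\[
\frac{\Xi_{m(\nu)}(z)}{\Xi_\nu(z)}=\zeta_-^{b/2}\zeta_+^{-b/2}\big(1+O(\nu_*^{-1})\big),
\qquad
\Phi_{\nu,s}(z)=\zeta_-^{s/2}\zeta_+^{s/2}\big(1+O(\nu_*^{-1})\big).
\]
Hence the functions
\begin{equation}\label{two}
\frac{\Xi_{m(\nu)}(z)}{\Xi_\nu(z)},\qquad
\frac{\Phi_{\nu,s}(z)}{(1+\omega^2+\nu^2-\nu_0^2)^{s/2}}
\end{equation}
and their reciprocals are bounded and holomorphic on $\Omega$. Fix $\ell_0$ as in
Lemma \ref{joint}, so large that $m_\ell=m(\nu_\ell)$ and
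$\Lambda_{m_\ell}=\Lambda_{\nu_\ell}=\emptyset$ for $\ell\ge\ell_0$. Put
$P:=1-\sum_{\ell<\ell_0}P_\ell$.

Consider first $-\Delta$ on $PL^p_\gamma$. Finite sums of elements of
$\cC_{\nu_\ell}\otimes\cY_\ell$, $\ell\ge\ell_0$, form a dense space which
$(1-\Delta)^{-s/2}$ maps onto itself. So they form a core for $(-\Delta)^{s/2}$.
They are contained in the space of finite sums of elements of
$\cS_I\otimes\cY_\ell$, $\ell\ge\ell_0$, which is dense in $PX^s$. On the latter
space the graph norm is equivalent to the norm of $X^s$. This follows from
\eqref{symbol} and Lemma \ref{joint}, applied to the second function in
\eqref{two} and its reciprocal. Therefore
\begin{equation}\label{high}
P\cD\big((-\Delta)^{s/2}\big)=PX^s .
\end{equation}

Next, let $V:=\sum_{\ell\ge\ell_0}(\Xi_{m_\ell}/\Xi_{\nu_\ell})(E)P_\ell$. By Lemma
\ref{joint}, $V$ is an automorphism of $PL^p_\gamma$ and of $PK^s_{\gamma+s}$. The
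two definitions of $V^{\pm1}$ agree on the finite sums just considered. So $V$ is
an automorphism of $PX^s$.

Define $\cL_a$ as $V(-\Delta)V^{-1}$ on $PL^p_\gamma$, and as $H_{m_\ell}$ on the
partial waves with $\ell<\ell_0$. This operator is sectorial. By \eqref{diag}, its
resolvent acts as $R_{m_\ell}(\tau)$ on every partial wave, and by density this
property determines it. From \eqref{high} we get $P\cD(\cL_a^{s/2})=VPX^s=PX^s$.
Theorem \ref{main}, applied to the remaining partial waves, gives \eqref{rd1}.

Recall that $\cD((-\Delta)^{s/2})=H^{s,p}(\rr^d)$. So \eqref{rd2} follows from
\eqref{high} and Corollary \ref{compare}(2). Finally, if $a\ne0$, then
$m_\ell\ne\nu_\ell$ for all $\ell$. By Corollary \ref{compare}(1), the domain
equals $H^{s,p}(\rr^d)$ if and only if all the sets $\Lambda_{m_\ell}$ and
$\Lambda_{\nu_\ell}$ are empty. This is the stated inequality.
\end{proof}

\appendix
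\section{Holomorphic families of closed operators and the gap topology}

For closed subspaces $M,M'$ of a Hilbert space, let $\delta(M,M')$ be the supremum
of $\dist(f,M')$ over the unit ball of $M$. The {\em gap} is
\[
\hat\delta(M,M'):=\max\big(\delta(M,M'),\delta(M',M)\big).
\]
It equals the norm of the difference of the orthogonal projections, see
\cite[Ch.~IV]{Ka}. The gap between closed operators is the gap between their graphs.

We use the definition of holomorphy from \cite{BDG,DG}. A family of closed
operators $T(z)$ on $\cH$ is {\em holomorphic} if locally there are a Banach space
$\mathcal K$ and a holomorphic function $A(z)\in B(\mathcal K,\cH)$ such that
$\Ran A(z)=\cD(T(z))$ and $T(z)A(z)$ is a holomorphic family of bounded operators.

If $A(z)$ is injective, as required in \cite{DW}, then $T(z)$ is continuous in the
gap topology. The next proposition covers the general case. Its proof is a Jordan
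chain argument of a type familiar in perturbation theory.

\begin{proposition}\label{generic}
A holomorphic family of closed operators is continuous in the gap topology at all
but countably many points.
\end{proposition}

\begin{proof}
We work locally. The range of $B(z):=(A(z),T(z)A(z))$ is the graph of $T(z)$, so
it is closed. Hence there is a least $c(z)<\infty$ such that
$\dist(v,\Ker B(z))\le c(z)\|B(z)v\|$ for all $v$. Clearly,
\begin{equation}\label{gap}
\delta\big(\Ran B(z),\Ran B(z')\big)\le c(z)\|B(z)-B(z')\|.
\end{equation}
Each set $\{z\mid c(z)\le n\}$, $n\geq1$, has at most countably many isolated
points. It therefore suffices to show that $c$ is bounded near a non-isolated
point of such a set. We may assume that this point is $0$. Choose nonzero
$z_i\to0$ with $c(z_i)\le n$, and expand $B(z)=\sum B_jz^j$ with $\|B_j\|\le CR^j$.

Let $v_0\in\Ker B_0$. Suppose that $v_0,\dots,v_{l-1}$ satisfy
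\[
B(z)\sum_{j<l}v_jz^j=yz^l+O(z^{l+1}),\qquad y=\sum_{j<l}B_{l-j}v_j .
\]
Then $y$ is a limit of vectors from $\Ran B(z_i)$. By \eqref{gap}, $y\in\Ran B_0$.
Choose $v_l$ with $B_0v_l=-y$ and $\|v_l\|\le2n\|y\|$, and continue. By induction,
$\|v_l\|\le R^l(1+2nC)^l\|v_0\|$. So for small $z$ the series $\sum v_jz^j$
converges to an element of $\Ker B(z)$, and
\[
\dist(v_0,\Ker B(z))\le C'|z|\,\|v_0\|.
\]

Any $v\in\mathcal K$ can be written as $v'+v_0$ with $v_0\in\Ker B_0$ and
$\|v'\|\le2n\|B_0v\|$. Consequently,
\[
\dist(v,\Ker B(z))\le2n\|B(z)v\|+C''|z|\,\|v\|.
\]
Taking the infimum over the class of $v$ modulo $\Ker B(z)$, we get $c(z)\le4n$
for small $z$. Now \eqref{gap} gives the continuity at $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} V.~S.~Alekseeva, A.~Yu.~Ananieva, On extensions of the Bessel
operator on a finite interval and a half-line, J. Math. Sci. 187 (2012).
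\bibitem{AB} A.~Ananieva, V.~Budika, To the spectral theory of the Bessel operator
on finite interval and half-line, arXiv:1603.02997.
\bibitem{BDG} L.~Bruneau, J.~Derezi\'nski, V.~Georgescu, Homogeneous Schr\"odinger
operators on half-line, Ann. Henri Poincar\'e 12 (2011), 547--590.
\bibitem{BM} T.~A.~Bui, K.~Merz, Equivalence of Sobolev norms in Lebesgue spaces
for Hardy operators in a half-space, arXiv:2309.02928.
\bibitem{D} J.~Derezi\'nski, Homogeneous rank one perturbations and inverse square
potentials, arXiv:1709.06628.
\bibitem{DG} J.~Derezi\'nski, V.~Georgescu, On the domains of Bessel operators,
Ann. Henri Poincar\'e 22 (2021), arXiv:2101.01001.
\bibitem{DR} J.~Derezi\'nski, S.~Richard, On Schr\"odinger operators with inverse
square potentials on the half-line, Ann. Henri Poincar\'e 18 (2017), 869--928.
\bibitem{DW} J.~Derezi\'nski, M.~Wrochna, Continuous and holomorphic functions
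with values in closed operators, J. Math. Phys. 55 (2014), arXiv:1309.0164.
\bibitem{FGHL} C.~Fischbacher, F.~Gesztesy, P.~Hagelstein, L.~Littlejohn, Abstract
left-definite theory: a model operator approach, examples, fractional Sobolev
spaces, and interpolation theory, arXiv:2408.01514.
\bibitem{FM} R.~L.~Frank, K.~Merz, On Sobolev norms involving Hardy operators in a
half-space, arXiv:2303.05348.
\bibitem{GPS} F.~Gesztesy, M.~M.~H.~Pang, J.~Stanfill, On domain properties of
Bessel-type operators, arXiv:2107.09271.
\bibitem{Ha} M.~Haase, {\em The Functional Calculus for Sectorial Operators},
Birkh\"auser, 2006.
\bibitem{Ka} T.~Kato, {\em Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem{KMVZZ} R.~Killip, C.~Miao, M.~Visan, J.~Zhang, J.~Zheng, Sobolev spaces
adapted to the Schr\"odinger operator with inverse-square potential, Math. Z. 288
(2018), 1273--1298.
\bibitem{Ko} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in
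domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{MOSS} G.~Metafune, N.~Okazawa, M.~Sobajima, C.~Spina, Scale invariant
elliptic operators with singular coefficients, J. Evol. Equ. 16 (2016).
\bibitem{MSZ} C.~Miao, X.~Su, J.~Zheng, The $W^{s,p}$-boundedness of stationary
wave operators for the Schr\"odinger operator with inverse-square potential,
arXiv:2110.01969.
\bibitem{Ro} N.~Roidos, Complex powers for cone differential operators and the
heat equation on manifolds with conical singularities, arXiv:1702.00253.
\bibitem{ST} K.~Stempak, W.~Trebels, Hankel multipliers and transplantation
operators, Studia Math. 126 (1997).
\bibitem{Wr} B.~Wr\'obel, Joint spectral multipliers for mixed systems of
operators, J. Fourier Anal. Appl. 23 (2017), 245--287.
\bibitem{XYZ} Y.~Xiong, X.~Yao, J.~Zhang, Intertwining operators for relativistic
Hardy operators and applications, arXiv:2611.37070.
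\end{thebibliography}

\end{document}
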